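# Areas of factorizations of a full cycle: arbitrary factors and arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irving and Rattan proved that the lower and upper areas of minimal transposition factorizations of a full cycle are jointly distributed as the inversions and coinversions of labelled trees. They later extended this to factorizations into cycles of one common length. We prove a two-variable theorem for all minimal factorizations, with no restriction on the factors. It uses a cyclic variant of inversions, and we show that the corresponding identity with ordinary inversions fails. For cycles of arbitrary lengths we evaluate the distribution of each area as a Tutte polynomial. For transpositions we remove minimality and determine the distribution of each area in every genus. We also answer an open question of Irving and Rattan.

## 1. Previous results and what is new

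Write $[a,b]=\{a,\dots,b\}$. Permutations of $[0,n]$ are multiplied from left to right, $x\pi$ is the image of $x$ under $\pi$, and $\sigma_n=(0\,1\cdots n)$ with $n\ge1$. A *cycle* has length at least 2, and its *size* is its length minus one. A factorization $\sigma_n=\pi_1\cdots\pi_m$ is *minimal* if the sizes of all cycles of all factors add up to $n$. A full cycle, written starting from $0$, is *unimodal* if it increases to $n$ and then decreases.

The best previous results known to us are the following.

* **Transpositions.** Irving and Rattan [IR1, Theorem 2.1] proved that (area, coarea) on minimal transposition factorizations of $\sigma_n$ is distributed as (inv, coinv) on rooted labelled forests. Extending Stanley [St] and Biane [B2], they also showed that recording the smaller entry of each factor is a bijection onto parking functions exactly when the product is unimodal. They asked which unimodal cycles satisfy the two-variable identity.
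* **Cycles of one common length.** In [IR2, Theorem 1.2 and Corollary 1.3] they extended the identity to factors that are all $(k+1)$-cycles. They used the major index of forests [BW] and Yan's coloured inversions [Y].
* **Other factors.** Minimal factorizations with arbitrary cycle types were counted in [GJ]. For single cycles of unequal lengths, a different weight is studied in [BJ].
* **Higher genus.** Jackson [J] counted factorizations of $\sigma_n$ into $n+2g$ transpositions. The weighted formulas of [BZ, CD] sum over all full cycles. The formulas of [MN, B+] for a fixed cycle in positive genus concern symmetric functions of the Jucys–Murphy elements. These do not record the area for a fixed cycle.

Our results are as follows.

1. Theorem 1 extends the two-variable theorem to **every minimal factorization**. The factors may have different cycle types and several cycles each.
2. Theorem 2 treats single cycles of arbitrary lengths. It gives a Tutte evaluation and compares cyclic with ordinary inversions. Together, Theorems 1 and 2 contain the equidistribution theorems of [IR1] and [IR2].
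3. Theorem 3 gives a subtraction-free count of transposition factorizations with prescribed smaller entries, **in every genus**, for products of every cycle type. In positive genus this determines each area separately. We do not obtain their joint distribution there.
4. Proposition 4 answers the question from [IR1].

## 2. Statements

### 2.1 Areas

Let $f=(\pi_1,\dots,\pi_m)$ be a minimal factorization. A cycle $v$ of $\pi_j$ has *label* $\lambda(v)=j$, size $k_v$, and entries
$$a_v=x_{v,0}<x_{v,1}<\dots<x_{v,k_v}=b_v .$$
Put $e=\binom n2-\sum_v\binom{k_v}2$. This is the sum of $k_uk_v$ over unordered pairs of distinct cycles. Define
$$\operatorname{area}f=e-\sum_vk_va_v,\qquad \operatorname{coarea}f=e-\sum_vk_v(n-b_v),$$
$$\operatorname{semiarea}f=\binom n2-\sum_v\sum_{i<k_v}x_{v,i},\qquad \operatorname{cosemiarea}f=\binom n2-\sum_v\sum_{i>0}(n-x_{v,i}).$$
For $(k+1)$-cycles these are the statistics of [IR2]. For transpositions, $\operatorname{area}f$ and $n+\operatorname{coarea}f$ are the lower and upper areas of [IR1].

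### 2.2 Forests

A *proper forest* is a finite rooted forest with the following data, taken up to isomorphism. Each vertex $v$ has a label $\lambda(v)\in[1,m]$ and a size $k_v\ge1$. Each non-root $w$, with parent $p(w)$, has a colour $c_w\in[0,k_{p(w)}-1]$. Labels may repeat, subject to two rules:

* the roots have distinct labels;
* a vertex and its children of any one colour have pairwise distinct labels.

Let $h_v$ be the total size of the subtree at $v$, including $v$. Summing over non-roots, put
$$\operatorname{chr}T=\sum_wc_wh_w,\qquad\operatorname{cochr}T=\sum_w(k_{p(w)}-1-c_w)h_w .$$

For $j\in[0,m]$, let $<_j$ be the order $j+1,\dots,m,1,\dots,j$ on $[1,m]$. Set $\lambda(p(u))=0$ when $u$ is a root. An *ancestral pair* is a pair $(u,v)$ with $u$ a proper ancestor of $v$. It is a *cyclic inversion* if
$$\lambda(v)\le_{\lambda(p(u))}\lambda(u),$$
and a *cyclic coinversion* otherwise. Let $\operatorname{cinv}T$ and $\operatorname{ccoinv}T$ be the sums of $k_v$ over the pairs of these two kinds.

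**Theorem 1.** *There is an explicit bijection $f\mapsto T$ from minimal factorizations $\sigma_n=\pi_1\cdots\pi_m$ to proper forests of total size $n$ with labels in $[1,m]$. Cycles correspond to vertices with the same label and size, $b_v-a_v=h_v$, and*
$$\operatorname{area}f=\operatorname{cinv}T+\operatorname{chr}T,\qquad \operatorname{coarea}f=\operatorname{ccoinv}T+\operatorname{cochr}T,$$
$$\operatorname{semiarea}f=\operatorname{cinv}T,\qquad\operatorname{cosemiarea}f=\operatorname{ccoinv}T .$$
*In particular, the joint distributions agree for every prescribed list of cycle types.*

For example, $\sigma_3=(0\,2)\cdot(0\,3)(1\,2)$, with two factors, has area 2 and coarea 1. Its forest is a path labelled $2,1,2$, which has two cyclic inversions and one cyclic coinversion.

### 2.3 Cycles of arbitrary lengths

Let $\mathbf k=(k_1,\dots,k_m)$ be a composition of $n$. Define
$$F_{\mathbf k}(q,t)=\sum_f q^{\operatorname{area}f}t^{\operatorname{coarea}f},$$
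summed over factorizations of $\sigma_n$ whose $j$th factor is a $(k_j+1)$-cycle. The corresponding forests are all coloured rooted forests on $[1,m]$, where vertex $j$ has size $k_j$.

On these forests, define the ordinary statistics $\operatorname{inv}$ and $\operatorname{coinv}$ by summing $k_v$ over ancestral pairs with $v<u$ and with $v>u$, respectively. Put
$$I_{\mathbf k}(q,t)=\sum_Tq^{\operatorname{inv}T+\operatorname{chr}T}\,t^{\operatorname{coinv}T+\operatorname{cochr}T}.$$
The theorems of [IR1, IR2] give $F_{\mathbf k}=I_{\mathbf k}$ for constant $\mathbf k$.

Set $k_0=1$, and let $K_{\mathbf k}$ be the multigraph on $[0,m]$ with $k_ik_j$ edges between each pair $i\neq j$.

**Theorem 2.** *For every composition $\mathbf k$ the following hold.*

**(a)** *We have*
$$F_{\mathbf k}(q,1)=F_{\mathbf k}(1,q)=I_{\mathbf k}(q,1)=I_{\mathbf k}(1,q)=\frac{\operatorname{Tutte}_{K_{\mathbf k}}(1,q)}{\prod_{j=1}^m(1+q+\dots+q^{k_j-1})}.$$
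*Thus the distribution of each area is independent of the order of the cycle lengths.*

**(b)** *We have $F_{\mathbf k}(q,q)=I_{\mathbf k}(q,q)$.*

**(c)** *The identity $F_{\mathbf k}(q,t)=I_{\mathbf k}(q,t)$ holds if $\mathbf k$ is constant or $m\le3$. It fails if $m=4$ and $k_1\ne k_3$.*

By (c), cyclic inversions cannot in general be replaced by ordinary ones in Theorem 1, even in distribution.

### 2.4 Arbitrary genus

Put $s_i=(i\;\,i{+}1)$. Let $S\subseteq[0,n-1]$, and let $\pi$ be the product, in any order, of the $s_i$ with $i\in S$, each used once. Every conjugacy class contains such a product.

For $S=[0,n-1]$ these products are exactly the unimodal cycles. This follows by induction: $s_0$ can be commuted to one end of the product, and multiplying by it on either side inserts $0$ next to $1$ on the corresponding side.

Let $\mathcal M(S,m)$ be the set of loopless multigraphs on $[0,n]$ with $m$ edges whose pairs of odd multiplicity are exactly the pairs $\{i,i+1\}$ with $i\in S$. Direct each edge towards its larger end, and let $\mathbf o(M)$ be the outdegree vector. For $\mathbf r\in\mathbb Z^{n+1}$, let $N_M(\mathbf r)$ count the nonnegative integer flows on $M$ with outflow minus inflow equal to $r_i$ at each vertex $i$. Parallel edges are distinguished when counting flows.

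**Theorem 3.** *Let $(a_1,\dots,a_m)\in[0,n]^m$ and $d_i=\#\{j:a_j=i\}$. The number of factorizations $\pi=(a_1\,b_1)\cdots(a_m\,b_m)$ with all $b_j>a_j$ is*
$$\sum_{M\in\mathcal M(S,m)}N_M\bigl(\mathbf d-\mathbf o(M)\bigr).$$

The resulting area distributions are given in Section 5.2.

### 2.5 Other full cycles

For any full cycle $\sigma$, let $F_\sigma(q,t)$ enumerate its factorizations into $n$ transpositions by area and coarea, defined by the formulas of Section 2.1.

**Proposition 4.** *We have $F_\sigma(q,t)=I_{(1,\dots,1)}(q,t)$ if and only if $\sigma=\sigma_n^{\pm1}$. Equality at $q=t$ already forces this.*

## 3. Proof of Theorem 1

We combine the cactus encoding of [GJ] with the duality used in [GY, IR2]. Describing the duality by a walk lets us treat all cycle types at once.

**Step 1: the dual factorization.** Put $\gamma_j=\pi_{j+1}\cdots\pi_m$ and $\rho_j=\gamma_j^{-1}\pi_j\gamma_j$. Then $\gamma_{j-1}=\gamma_j\rho_j$, so
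$$\gamma_j=\rho_m\cdots\rho_{j+1},\qquad\sigma_n=\rho_m\cdots\rho_1 .$$
The $\rho_j$ determine the $\gamma_j$ and hence the $\pi_j$. We therefore have a bijection onto minimal factorizations $\sigma_n=\rho_m\cdots\rho_1$. We give the same name $v$ to a cycle of $\pi_j$ and to the conjugate cycle of $\rho_j$, whose points are the $x_{v,i}\gamma_j$.

**Step 2: the forest.** Let $\Gamma$ be the bipartite incidence graph between the points $[0,n]$ and the cycles of the $\rho_j$. If there are $r$ cycles, then $\Gamma$ has $n+1+r$ vertices and $n+r$ edges. It is connected because the product is a full cycle. So $\Gamma$ is a tree, and we root it at the point $0$.

A cycle $v$ has one parent point $P_v$ and $k_v$ child points. Name the child points so that the cycle reads
$$P_v\to(v,k_v-1)\to\dots\to(v,0)\to P_v. \tag{1}$$
The vertices of $T$ are the cycles. Make $v$ a root if $P_v=0$, and a child of $u$ with colour $c$ if $P_v=(u,c)$. Cycles through a common point have distinct labels, which says exactly that $T$ is proper.

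Conversely, given a proper forest, take a base point together with the points $(v,c)$, and define cycles by (1). Cycles with the same label $j$ are disjoint and form a permutation $\rho_j$. The incidence graph is a tree. Hence, when we multiply out $\rho_m\cdots\rho_1$ one cycle at a time, each new cycle has its points in distinct orbits of the partial product and merges those orbits. The product is therefore a full cycle. Exactly one numbering of the points makes the base point $0$ and the product $\sigma_n$. The two constructions are mutually inverse.

**Step 3: a walk.** Place a token at $0$. In each of the rounds $0,1,\dots,n$, apply $\rho_m,\dots,\rho_1$ to it in turn. Round $i$ starts at the point $i$, and just before $\rho_j$ is applied the token is at $i\gamma_j$. Thus the cycle $v$ moves the token exactly in rounds $x_{v,0},\dots,x_{v,k_v}$, once from each of its points.

It follows that the token traverses every edge of $\Gamma$ once in each direction. Since $\Gamma$ is a tree, the walk is a depth-first tour. Each branch is visited during a single time interval, and the moves made by $v$ occur in the order (1).

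Say that the point $i\in[1,n]$ is *stamped* at the end of round $i-1$, when the token is there. A move in round $i$ is preceded by $i$ stamps and followed by $n-i$ stamps. Therefore:

* $a_v$ counts the points stamped before the first move of $v$;
* $n-b_v$ counts the points stamped after the last move of $v$.

Between consecutive moves of $v$, exactly the points of one branch are stamped. This gives
$$x_{v,k_v-c}-x_{v,k_v-c-1}=1+\sum_{w:\;p(w)=v,\;c_w=c}h_w\qquad(0\le c<k_v). \tag{2}$$
Summing over $c$ yields $b_v-a_v=h_v$.

For a non-root $w$, put $\delta_w=1$ if $\lambda(w)<\lambda(p(w))$, and $\delta_w=0$ otherwise.

*Claim.* The point $P_w$ is stamped after the last move of $w$ if $\delta_w=1$. It is stamped before the first move of $w$ if $\delta_w=0$.

To see this, let $j=\lambda(p(w))$. The token first reaches $P_w$ by an application of $\rho_j$. An excursion from $P_w$ through a child cycle $w'$ begins and ends with applications of the same permutation $\rho_{\lambda(w')}$. So the events that take place while the token sits at $P_w$ are, in order,
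$$\rho_{j-1},\dots,\rho_1,\quad\text{the stamp},\quad\rho_m,\dots,\rho_j.$$
The last of these removes the token for good. The excursion through $w$ starts at the event $\rho_{\lambda(w)}$, which proves the claim.

**Step 4: the areas.** Consider the contribution of a pair of distinct cycles to $\sum k_va_v$ and to $\sum k_v(n-b_v)$. The child points of $v$ and of its descendants contribute to neither $a_v$ nor $n-b_v$.

Suppose $u$ and $v$ are incomparable in $T$, with $u$ visited first. The $k_u$ child points of $u$ count towards $a_v$, and the $k_v$ child points of $v$ count towards $n-b_u$. The pair contributes $k_uk_v$ to each sum, which cancels its contribution to $e$.

Now suppose $(u,v)$ is ancestral, and let $w$ be the child of $u$ on the path to $v$. The point $(u,c)$ is stamped before the moves of $v$ if $c>c_w$, and after them if $c<c_w$. The claim settles the case $c=c_w$. Thus $c_w+\delta_w$ child points of $u$ are stamped after the moves of $v$, and the other $k_u-c_w-\delta_w$ are stamped before.

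Subtracting from $e$ and grouping ancestral pairs by $w$ gives
$$\operatorname{area}f=\sum_wh_w(c_w+\delta_w),\qquad\operatorname{coarea}f=\sum_wh_w(k_{p(w)}-c_w-\delta_w). \tag{3}$$

From (2) we also get
$$\sum_{i<k_v}(x_{v,i}-a_v)=\binom{k_v}2+\sum_{p(w)=v}c_wh_w,$$
$$\sum_{i>0}(b_v-x_{v,i})=\binom{k_v}2+\sum_{p(w)=v}(k_v-1-c_w)h_w.$$
Hence $\operatorname{semiarea}f=\operatorname{area}f-\operatorname{chr}T$ and $\operatorname{cosemiarea}f=\operatorname{coarea}f-\operatorname{cochr}T$.

**Step 5: cyclic inversions.** By (3), it remains to prove
$$\operatorname{cinv}T=\sum_wh_w\delta_w,\qquad\operatorname{ccoinv}T=\sum_wh_w(1-\delta_w). \tag{4}$$
For $x\in[0,m]$ and $y,z\in[1,m]$ with $x\ne y$, we have
$$\mathbf 1(z\le_xy)=\mathbf 1(z\le y)-\mathbf 1(z\le x)+\mathbf 1(x>y).$$
Let $\ell_1,\dots,\ell_d$ be the labels on the path from a root to $v$, and put $\ell_0=0$. Consecutive labels differ. Sum the identity over $(x,y,z)=(\ell_{i-1},\ell_i,\ell_d)$ for $1\le i\le d$.

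The left side is 1 plus the number of cyclic inversions $(u,v)$, the 1 coming from $i=d$. The right side telescopes to 1 plus the sum of $\delta_w$ over the non-roots $w$ on the path. Cancel the 1, multiply by $k_v$, and sum over $v$. This proves the first identity in (4). The second follows because $\operatorname{cinv}T+\operatorname{ccoinv}T=\sum_wh_w$, summed over non-roots. ∎

## 4. Proof of Theorem 2

Choose any total orders $\prec_0,\dots,\prec_m$ on $[1,m]$, and set $p(u)=0$ for roots. Call an ancestral pair $(u,v)$ an inversion if $v\prec_{p(u)}u$, and a coinversion otherwise. Define $\Phi(q,t)$ in the same way as $I_{\mathbf k}$, using these notions. If every $\prec_j$ is the usual order, then $\Phi=I_{\mathbf k}$. If $\prec_j$ is $<_j$ for every $j$, then $\Phi=F_{\mathbf k}$ by Theorem 1.

Write $k(B)=\sum_{i\in B}k_i$, and write $\Pi\vdash B$ for a set partition of $B$. For nonempty $B\subseteq[1,m]$ and $j\notin B$, let $Z_j(B)$ be the analogous sum over coloured trees on $B$. In this sum the root has no colour, and its inversions are tested with $\prec_j$. Splitting into components and deleting the root give
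$$\Phi=\sum_{\Pi\vdash[1,m]}\prod_{D\in\Pi}Z_0(D), \tag{5}$$
$$Z_j(B)=\sum_{r\in B}q^{k(\{v\in B:\,v\prec_jr\})}\,t^{k(\{v\in B:\,r\prec_jv\})}\sum_{\Pi\vdash B\setminus r}\;\prod_{D\in\Pi}\frac{q^{k_rk(D)}-t^{k_rk(D)}}{q^{k(D)}-t^{k(D)}}\,Z_r(D). \tag{6}$$
The fraction is the sum over the $k_r$ possible colours of the root of the subtree on $D$.

**(a)** We compare with connected graphs, following the idea of [GW, GS]. For nonempty $B\subseteq[0,m]$, let
$$C(B)=\sum_G\prod_{\{i,j\}\in G}(q^{k_ik_j}-1),$$
summed over connected simple graphs on $B$. Deleting any vertex $r\in B$ gives
$$C(B)=\sum_{\Pi\vdash B\setminus r}\;\prod_{D\in\Pi}(q^{k_rk(D)}-1)\,C(D). \tag{7}$$
We claim that, whatever the orders,
$$Z_j(B)\big|_{t=1}=\frac{(q^{k(B)}-1)\,C(B)}{\prod_{i\in B}(q^{k_i}-1)}. \tag{8}$$
By induction on $|B|$ and (7), the inner sum in (6) at $t=1$ equals $C(B)/\prod_{i\in B\setminus r}(q^{k_i}-1)$. Then (8) follows from the telescoping sum
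$$\sum_{r\in B}q^{k(\{v\in B:\,v\prec_jr\})}(q^{k_r}-1)=q^{k(B)}-1.$$

Substituting (8) into (5) and using (7) with $r=0$ gives
$$\Phi(q,1)=\frac{C([0,m])}{\prod_{i=1}^m(q^{k_i}-1)}.$$
The numerator is the sum of $(q-1)^{\#\text{edges}}$ over connected spanning subgraphs of $K_{\mathbf k}$. This equals $(q-1)^m\operatorname{Tutte}_{K_{\mathbf k}}(1,q)$.

Reversing all the orders and replacing each $c_w$ by $k_{p(w)}-1-c_w$ exchanges $q$ and $t$. So $\Phi(1,q)$ has the same value.

**(b)** The monomial of a forest has total degree $\sum k_uk_v$, summed over ancestral pairs. This does not depend on the orders.

**(c)** If $\mathbf k$ is constant, induction in (6) shows that $Z_j(B)$ depends only on $|B|$. Hence $\Phi$ is independent of the orders.

Now let $\mathbf k$ be arbitrary. If $|B|\le2$, then $Z_j(B)$ is homogeneous of a degree determined by $B$, so (8) shows that it is independent of the orders. If $|B|=3$, then (6) shows that it depends on the orders only through the restriction of $\prec_j$ to $B$. Since $<_0$ is the usual order, $F_{\mathbf k}=I_{\mathbf k}$ for $m\le3$.

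For $m=4$, a difference can arise only from the terms of $Z_0([1,4])$ in which $\Pi$ has one block. For $r=1$ and $r=4$, the order $<_r$ is the usual order on that block. The term $r=3$ is divisible by $q^{k_1+k_2}$. So only $r=2$ contributes to the coefficient of $q^{k_1}$ in $F_{\mathbf k}-I_{\mathbf k}$.

If $x$ is the $\prec_j$-first element of $\{x,y,z\}$, then (6) gives
$$Z_j(\{x,y,z\})\big|_{q=0}=t^{k_xk_y+k_xk_z}+t^{k_xk_y+k_xk_z+k_yk_z}.$$
The first element of $\{1,3,4\}$ is $3$ under $<_2$, and $1$ under the usual order. The coefficient of $q^{k_1}$ in $F_{\mathbf k}-I_{\mathbf k}$ is therefore a power of $t$ times $t^{k_3k_4}-t^{k_1k_4}$. This is nonzero when $k_1\ne k_3$. For $\mathbf k=(1,1,2,1)$ it equals $t^7-t^6$. ∎

## 5. Arbitrary genus

### 5.1 Proof of Theorem 3

Let $\mathcal A_i$ be the rational group algebra of the permutations of $[i,n]$. Let
$$J_i=\sum_{j>i}(i\,j)\in\mathcal A_i$$
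be the Jucys–Murphy elements, so $J_n=0$. Each $J_i$ commutes with $\mathcal A_{i+1}$, and hence the $J_i$ commute with each other.

Let $\operatorname{tr}$ denote the coefficient of the identity. It satisfies $\operatorname{tr}(xy)=\operatorname{tr}(yx)$. The number we want is
$$\operatorname{tr}\bigl(\pi^{-1}J_0^{d_0}\cdots J_n^{d_n}\bigr).$$

For $i<n$, let $E_i:\mathcal A_i\to\mathcal A_{i+1}$ be the linear map that keeps the permutations fixing $i$ and sends the others to zero. Let $E_n$ be the identity on $\mathbb Q$. For $i<n$, the map $E_i$ preserves $\operatorname{tr}$ and is an $\mathcal A_{i+1}$-bimodule map. Moreover,
$$E_i(s_i)=0,\qquad E_i(s_ixs_i)=E_{i+1}(x)\quad(x\in\mathcal A_{i+1}).$$
For the last identity, let $x$ be a permutation. Then $s_ixs_i$ fixes $i$ exactly when $x$ fixes $i+1$, and in that case $s_ixs_i=x$.

Working with formal series in $z^{-1}$, put $R_i=(z-J_i)^{-1}$ and $G_i=E_i(R_i)$. Both commute with $\mathcal A_{i+1}$. From $J_i=s_iJ_{i+1}s_i+s_i$ we get $(z-J_{i+1})s_i=s_i(z-J_i)+1$, and hence
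$$s_iR_i=R_{i+1}s_i+R_{i+1}R_i. \tag{9}$$
Applying $E_i$ gives
$$E_i(s_iR_i)=R_{i+1}G_i. \tag{10}$$
Multiplying (9) on the left by $s_i$ gives $R_i=s_iR_{i+1}s_i+s_iR_iR_{i+1}$. Applying $E_i$ and using (10), we get $G_i=G_{i+1}+R_{i+1}^2G_i$. Since $G_n=z^{-1}$,
$$G_i=z^{-1}\prod_{j>i}(1-R_j^2)^{-1}. \tag{11}$$
Identity (11) is a known form of Kerov's transition measure; see [B1]. We now use (10) and (11) to eliminate $J_0,J_1,\dots$ in turn.

Let $w_i$ be obtained from the word for $\pi^{-1}$ by deleting all $s_j$ with $j<i$. Let $\epsilon_i=\mathbf 1(i\in S)$. For $i<n$ and any polynomial $\Psi$ in $J_{i+1},\dots,J_n$, we claim that
$$\operatorname{tr}(w_iR_i\Psi)=\operatorname{tr}\bigl(w_{i+1}R_{i+1}^{\epsilon_i}G_i\Psi\bigr). \tag{12}$$

If $i\notin S$, then $w_i=w_{i+1}$, and we simply apply $E_i$. If $i\in S$, then $w_i$ equals $w_{i+1}s_i$ or $s_iw_{i+1}$, because $s_i$ commutes with every letter of $w_{i+1}$ except possibly one $s_{i+1}$. In the first case, apply $E_i$ and (10). In the second case,
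$$\operatorname{tr}(s_iw_{i+1}R_i\Psi)=\operatorname{tr}(s_iR_iw_{i+1}\Psi)=\operatorname{tr}(R_{i+1}G_iw_{i+1}\Psi)=\operatorname{tr}(w_{i+1}\Psi R_{i+1}G_i).$$
Since $\Psi$, $R_{i+1}$ and $G_i$ commute, (12) follows.

By (11),
$$R_{i+1}^{\epsilon_i}G_i=z^{-1}\sum_{(\mu_{ij})_{j>i}}\;\prod_{j>i}R_j^{\mu_{ij}},$$
where the $\mu_{ij}$ are nonnegative integers and $\mu_{ij}$ is odd exactly when $j=i+1$ and $i\in S$. Interpret $\mu_{ij}$ as the number of edges $i\to j$. In the factor $R_j=\sum_{\varphi\ge0}J_j^{\varphi}z^{-\varphi-1}$ belonging to an edge, interpret $\varphi$ as the flow on that edge.

Taking the coefficient of $z^{-D-1}$ in (12) gives the following rule. We may replace $w_i$ by $w_{i+1}$ if we also replace $J_i^D$ by a sum over all choices of edges leaving $i$, with the stated parities, and of flows on them, such that
$$\text{outdegree}(i)+\text{outflow}(i)=D.$$
In each term, an edge $i\to j$ with flow $\varphi$ contributes the factor $J_j^\varphi$.

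Apply this rule for $i=0,\dots,n-1$. When we reach $i$, the exponent of $J_i$ is $D=d_i+\text{inflow}(i)$. At the end, $w_n=1$ and $J_n=0$, so a term contributes 1 if $d_n+\text{inflow}(n)=0$ and contributes 0 otherwise.

We have therefore counted multigraphs $M$ with the required parities, equipped with flows satisfying
$$\text{outflow}(i)-\text{inflow}(i)=d_i-o_i(M)\qquad(0\le i\le n).$$
Summing these equations shows that $M$ has $m$ edges. ∎

Flow sums of a similar shape, indexed by Tesler matrices, occur in [GN].

### 5.2 Consequences

**Area distributions.** For $x_0,\dots,x_n\ge0$, let $P_M(\mathbf x)\subset\mathbb R^m$ be the polytope of nonnegative real flows on $M$ with outflow minus inflow at most $x_i$ at each vertex $i$. Join every vertex of $M$ to a new sink. The Lidskii volume formula [BV; MM, Theorem 1.1] for the resulting graph states that
$$m!\operatorname{vol}P_M(\mathbf x)=\sum_{d_0+\dots+d_n=m}\binom m{d_0,\dots,d_n}\mathbf x^{\mathbf d}\,N_M(\mathbf d-\mathbf o(M)).$$
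Summing over all factorizations of $\pi$ into $m$ transpositions, Theorem 3 thus gives
$$\sum_f x_{a_1}\cdots x_{a_m}=m!\sum_{M\in\mathcal M(S,m)}\operatorname{vol}P_M(\mathbf x). \tag{13}$$

Now let $\pi$ be unimodal and $m=n+2g$. Then $M$ is the path $0-1-\dots-n$ with $g$ double edges added. The reflection $i\mapsto n-i$ preserves unimodality, so for $q>0$ we obtain
$$\sum_fq^{\sum_ja_j}=\sum_fq^{\sum_j(n-b_j)}=m!\sum_M\operatorname{vol}P_M(1,q,\dots,q^n).$$
This determines the distributions of the lower and upper areas in every genus. It also shows that they are the same for all unimodal cycles.

**Genus zero and one.** Keep $\pi$ unimodal, and put $\eta_i=d_0+\dots+d_i-(i+1)$ for $0\le i<n$.

For $g=0$, the flow on the edge $i\to i+1$ must be $\eta_i$. The count is 1 for parking functions and 0 otherwise. This recovers the bijections of [St, B2, IR1].

For $g=1$, assume $d_n=0$ and all $\eta_i\ge0$, since otherwise the count is zero. Suppose the added double edge runs from $i$ to $j+1$ and carries flows $\varphi,\varphi'$. The flow on the path edge $l\to l+1$ is then

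* $\eta_l$ for $l<i$;
* $\eta_l-2-\varphi-\varphi'$ for $i\le l\le j$;
* $\eta_l-2$ for $l>j$.

Let $i_0$ be the least index such that $\eta_l\ge2$ for all $l\in[i_0,n-1]$. The number of genus-one factorizations with the given smaller entries is
$$\sum_{i_0\le i\le j<n}\binom{\min(\eta_i,\dots,\eta_j)}2 .$$
Summing over all sequences gives 27 for $n=2$ and 640 for $n=3$, in agreement with [J].

## 6. Proof of Proposition 4

For factorizations into $n$ transpositions,
$$\operatorname{area}f+\operatorname{coarea}f=\sum_j(b_j-a_j-1).$$
So the constant term of $F_\sigma(q,q)$ counts factorizations of $\sigma$ into $n$ adjacent transpositions. Such a factorization uses every $s_i$ exactly once, since $\sigma$ is a full cycle. The constant term of $I_{(1,\dots,1)}(q,q)$ is 1, coming from the forest with no edges.

Equality therefore forces $\sigma$ to have exactly one such factorization. No two neighbouring factors in it can commute, so neighbouring indices differ by 1. The factorization is then $s_{n-1}\cdots s_0=\sigma_n$ or $s_0\cdots s_{n-1}=\sigma_n^{-1}$.

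Conversely, the identity holds for $\sigma_n$ by Theorem 2(c). Reversing the order of the factors shows that $F_{\sigma_n^{-1}}=F_{\sigma_n}$. ∎
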